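\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{t0}{Theorem}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}

\begin{document}
\title[Zeros of Consecutive Orthogonal Polynomials]{Zeros of Consecutive Orthogonal Polynomials\\ in a Gap: The Optimal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $(x_0-d,x_0+d)$ contains exactly $k$ points of the support of a measure on $\bbR$. For every $\ell\ge2$, we find the largest $\delta$ such that one of $\ell$ consecutive orthogonal polynomials must have at most $k$ zeros in $(x_0-\delta,x_0+\delta)$, given a bound on the recursion coefficients that link them. The answer is independent of $k$ and tends to $d$ as $\ell\to\infty$. The cases $\ell=2$, $k=0,1$ are the sharp forms of two theorems of Denisov and Simon. We also prove that, for every determinate measure and every gap of its support, the zeros leave each compact subset of the gap along a subsequence of degrees. Examples show that this can fail for indeterminate measures, and for two gaps at once.
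\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $\mu$ is a probability measure on $\bbR$ with infinite support and finite moments. Its orthonormal polynomials $p_n$, taken with positive leading coefficients, satisfy
\begin{equation}\label{1.1}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x),
\end{equation}
where $p_{-1}=0$, $p_0=1$, $a_n>0$ and $b_n\in\bbR$. We write $J$ for the Jacobi matrix with these coefficients, $J_n$ for its upper left $n\times n$ corner, and $N_n(x_0,\delta)$ for the number of zeros of $p_n$ in $(x_0-\delta,x_0+\delta)$. Three standard facts \cite{Chi,Fr,Sim} form the background:
\begin{enumerate}
\item The zeros of $p_n$ are the eigenvalues of $J_n$. They are simple and strictly interlace those of $p_{n+1}$.
\item Strictly between two zeros of $p_n$ lies a point of $\supp\mu$.
\item If $\mu$ is determinate, each neighborhood of a point of $\supp\mu$ contains a zero of $p_n$ once $n$ is large.
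\end{enumerate}

Our basic hypothesis is that, for some $d>0$ and some integer $k\ge0$,
\begin{equation}\label{H}
(x_0-d,x_0+d)\ \text{contains exactly $k$ points of }\supp\mu .
\end{equation}
By (2), $N_n(x_0,d)\le k+1$. There is thus room for one zero that the support does not account for. We ask how long this extra zero can remain within a given distance of $x_0$ as the degree increases.

For compactly supported $\mu$ and $k=0$, Ambroladze \cite{Amb} showed that some neighborhood of $x_0$ is free of zeros for infinitely many $n$. The work closest to ours is the following quantitative result.

\begin{t0}[Denisov--Simon \cite{DS}]
If \eqref{H} holds with $k=0$ and $\delta=d^2/(d+\sqrt2\,a_{n+1})$, then $N_n(x_0,\delta)=0$ or $N_{n+1}(x_0,\delta)=0$.
\end{t0}

The same paper has an analog for an isolated point $x_0$ of $\supp\mu$. There $d$ is replaced by the distance from $x_0$ to the support of the measure of the second kind polynomials, a quantity that depends on the mass at $x_0$. A two-step result for Ritz values of the Lanczos process, with a radius of order $d^2/\|J\|$, was obtained by Greenbaum, Druskin, and Knizhnerman \cite{GDK}. Related local results are due to Beckermann \cite{Be2} for bounded complex Jacobi matrices and to Wong \cite{Wo} for paraorthogonal polynomials. For sufficiently regular measures on several intervals, the zeros in the gaps are described by Peherstorfer \cite{Pe}.

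For general measures, the results just quoted control only a neighborhood of $x_0$, which may be a very small part of the gap. We will see that this is unavoidable with two polynomials, but that longer runs reach the whole gap, and we will find the exact radius for runs of every length.

Given $a,d>0$ and an integer $\ell\ge2$, let $q$ be the unique solution of
\begin{equation}\label{1.3}
a\sin2q=d\cos\ell q,\qquad 0<q<\frac{\pi}{2\ell},
\end{equation}
and put
\begin{equation}\label{1.4}
\delta_\ell(d,a)=
\begin{cases}
d\sin\ell q, & \ell\text{ even},\\[1mm]
d\,\bigl(1-\cos^2\ell q/\cos^2q\bigr)^{1/2}, & \ell\text{ odd}.
\end{cases}
\end{equation}

\begin{t1}
Assume \eqref{H}, let $\ell\ge2$, and suppose that $a_j\le a$ for $n+1\le j\le n+\ell-1$. Let $\delta=\delta_\ell(d,a)$. Then at least one of $p_n,\dots,p_{n+\ell-1}$ has at most $k$ zeros in $(x_0-\delta,x_0+\delta)$.

For every choice of $d,a,k,\ell$ and $n\ge k+1$, this statement is false for every larger $\delta$, even within the class of compactly supported measures.
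\end{t1}

For two polynomials, the optimal radius is
\[
\delta_2(d,a_{n+1})=\frac{d^2}{\sqrt{d^2+a_{n+1}^2}} .
\]
With $k=0$, this sharpens the theorem above. With $k=1$, it applies to an isolated point $x_0$, with $d$ the distance to the rest of the support, whatever the mass at $x_0$ may be. For long runs, \eqref{1.3} and \eqref{1.4} give
\[
d-\delta_\ell(d,a)\sim\frac{\pi^2a^2}{2d\,\ell^2}\qquad(\ell\to\infty).
\]
So if the $a_n$ are bounded, the degrees for which a given compact subset of a gap is free of zeros occur with bounded spacing.

\smallskip
\noindent{\bf Example.} Take $a=d=1$. The radius in \cite{DS} is $0.414\ldots$. Here $q=\pi/(2\ell+4)$, so $\delta_2=0.707\ldots$, $\delta_3=0.786\ldots$, $\delta_4=0.866\ldots$, and $\delta_\ell=\cos(\pi/(\ell+2))$ for all even $\ell$.
\smallskip

When the $a_n$ vary, the length of a run is better measured by the sum in Carleman's condition.

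\begin{t2}
Assume \eqref{H} and let $0<\delta<d$. If $N_j(x_0,\delta)>k$ for $n\le j\le n+\ell-1$, then
\begin{equation}\label{1.5}
\sum_{j=n+1}^{n+\ell-1}\frac1{a_j}<\frac{2\arcsin(\delta/d)}{\sqrt{d^2-\delta^2}} .
\end{equation}
For each $d,\delta,k$, the right side is the smallest bound valid for all $\ell$.
\end{t2}

Under Carleman's condition $\sum1/a_j=\infty$, therefore, every run comes to an end. In fact, determinacy is enough.

\begin{t3}
Let $\mu$ be determinate.
\begin{enumerate}
\item[(i)] If \eqref{H} holds and $0<\delta<d$, then $N_n(x_0,\delta)\le k$ for infinitely many $n$.
\item[(ii)] Let $I$ be an open interval, bounded or not, that contains no accumulation point of $\supp\mu$. There are $n_1<n_2<\cdots$ such that each compact subset of $I\setminus\supp\mu$ is free of zeros of $p_{n_i}$ for large $i$. Along this sequence, the diagonal Pad\'e approximants at infinity of $\int(x-z)^{-1}d\mu(x)$ converge to that function locally uniformly on $(\bbC\setminus\bbR)\cup(I\setminus\supp\mu)$.
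\end{enumerate}
\end{t3}

By (i) and fact (3), the spectrum of any essentially self-adjoint Jacobi matrix is exactly the set of $x$ whose distance to the spectrum of $J_n$ tends to zero. Sufficient conditions on the coefficients for this are given in \cite{PV}. By (ii) and Markov's theorem, if $\supp\mu$ is a union of two compact intervals, then a subsequence of the Pad\'e approximants converges locally uniformly on all of $\bbC\setminus\supp\mu$, with no regularity assumption on $\mu$. This is a conclusion of the type predicted by the Baker--Gammel--Wills conjecture, which is false in general \cite{Lu,Bu}. For positive results on other classes of functions, see \cite{Be1,DD}.

Section~\ref{s2} attaches to any run an increasing sequence of numbers that obeys a quadratic inequality. Section~\ref{s3} analyzes this inequality and proves the bounds in Theorems~1 and~2. Theorem~3 is proved in Section~\ref{s4}. Section~\ref{s5} contains the examples that establish optimality, and two that mark the limits of Theorem~3.

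\section{A Cross-Ratio of Reproducing Kernels}\label{s2}

From now on $x_0=0$. As in \cite{DS}, we work with the reproducing kernel $K_j(z,w)=\sum_{i=0}^jp_i(z)p_i(w)$ and the Christoffel--Darboux formula
\begin{equation}\label{CD}
(z-w)K_j(z,w)=a_{j+1}\bigl[p_{j+1}(z)p_j(w)-p_j(z)p_{j+1}(w)\bigr].
\end{equation}
The argument of \cite{DS} estimates $K_j$ on the diagonal. We use instead its signs off the diagonal, at the four points $\pm\delta,\pm d$. We begin with a classical fact about quasi-orthogonal polynomials.

\begin{lemma}\label{L2.1}
Let $Q\not\equiv0$ be a real linear combination of $p_j$ and $p_{j+1}$. Its zeros are real and simple, and there is a point of $\supp\mu$ strictly between any two of them. In particular, under \eqref{H}, $Q$ has at most $k+1$ zeros in $[-d,d]$.
\end{lemma}

\begin{proof}
Suppose $Q=\omega g$, where $\omega$ is a real monic quadratic. Since $\deg g\le j-1$, we have $\int\omega g^2\,d\mu=\int Qg\,d\mu=0$. The support is infinite, so $\omega$ is negative at some point of it. All the assertions follow.
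\end{proof}

For the rest of this section, assume \eqref{H}, fix $0<\delta<d$ and $\ell\ge2$, and suppose that
\begin{equation}\label{run}
N_j(0,\delta)>k\qquad\text{for } n\le j\le n':=n+\ell-1 .
\end{equation}
This forces $n\ge1$. Set
\[
I_+=[\delta,d],\qquad I_-=[-d,-\delta],\qquad \kappa=\sqrt{d^2-\delta^2},\qquad \rho=\frac{d-\delta}{d+\delta}.
\]
By Lemma~\ref{L2.1}, each $p_j$ with $n\le j\le n'$ has exactly $k+1$ zeros in $[-d,d]$, all of them in $(-\delta,\delta)$. The $k$ points in \eqref{H} must separate these zeros, so
\begin{equation}\label{2.3}
\supp\mu\cap(-d,d)\subset(-\delta,\delta).
\end{equation}
Say that $z,w\in I_+\cup I_-$ are on the \emph{same side} if $zw>0$, and on \emph{opposite sides} otherwise. For $n\le j\le n'$,
\begin{equation}\label{2.4}
\begin{aligned}
p_j(z)p_j(w)&>0 &&\text{on the same side},\\
(-1)^kp_j(z)p_j(w)&<0 &&\text{on opposite sides}.
\end{aligned}
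\end{equation}

\begin{lemma}\label{L2.2}
Let $j$ range over $n-1\le j\le n'$. If $z,w$ are on the same side, then $K_j(z,w)$ is positive and strictly increasing in $j$. If they are on opposite sides, then $(-1)^kK_j(z,w)$ is positive and strictly decreasing in $j$.
\end{lemma}

\begin{proof}
Monotonicity is immediate from \eqref{2.4}. For the signs, fix $w\in I_+\cup I_-$ and let $Q(x)=(x-w)K_j(x,w)$. At least one of $j,j+1$ lies in $[n,n']$. Call it $i$, and call the other $i'$. Since $p_i(w)\ne0$, \eqref{CD} shows that on the zeros of $p_i$, $Q$ agrees with a nonzero multiple of $p_{i'}$. By interlacing, $Q$ alternates in sign on the $k+1$ zeros of $p_i$ in $(-\delta,\delta)$, so it has at least $k$ zeros in that interval. It also vanishes at $w$. By Lemma~\ref{L2.1}, these $k+1$ zeros are simple and there are no others in $[-d,d]$. Hence $K_j(\,\cdot\,,w)$ has exactly $k$ zeros in $[-d,d]$, all simple and all in $(-\delta,\delta)$. As $K_j(w,w)>0$, the signs are as claimed.
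\end{proof}

For $n-1\le j\le n'$, define the positive numbers
\begin{alignat*}{2}
A_j&=K_j(d,\delta), &\qquad A_j'&=K_j(-d,-\delta),\\
B_j&=(-1)^kK_j(d,-\delta), &\qquad B_j'&=(-1)^kK_j(-d,\delta),
\end{alignat*}
and the ratio
\[
R_j=\rho\,\frac{A_jA_j'}{B_jB_j'} .
\]
By Lemma~\ref{L2.2}, $R_j$ is strictly increasing. The next two lemmas show that it is confined to a fixed interval and that it cannot increase slowly.

\begin{lemma}\label{L2.3}
For $n-1\le j\le n'$, we have $\rho\le R_j<\rho^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{CD}, $(z-w)K_j(z,w)$ is a $2\times2$ determinant. The Pl\"ucker identity for the determinants formed from the points $\pm d,\pm\delta$ reads
\[
(d+\delta)^2B_jB_j'=(d-\delta)^2A_jA_j'+4d\delta\,K_j(d,-d)K_j(\delta,-\delta).
\]
The last term is positive by Lemma~\ref{L2.2}, which gives the upper bound.

The lower bound says that $D(d)\ge0$, where
\[
D(t)=K_j(t,\delta)K_j(-t,-\delta)-K_j(t,-\delta)K_j(-t,\delta).
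\]
If $j=0$, then $D\equiv0$. Let $j\ge1$. Then $K_j(t,\cdot\,)$ and $K_j(-t,\cdot\,)$ are linearly independent for $t\ne0$, so the Gram determinant $D(\delta)$ is positive. Suppose that $D(t)=0$ for some $t\in(\delta,d]$. Then some real combination $f\not\equiv0$ of $K_j(t,\cdot\,)$ and $K_j(-t,\cdot\,)$ vanishes at $\pm\delta$. Write $f=(x^2-\delta^2)g$. The polynomial $(x^2-t^2)g$ has degree at most $j$ and vanishes at $\pm t$, so by the reproducing property it is orthogonal to $f$:
\[
\int(x^2-\delta^2)(x^2-t^2)g(x)^2\,d\mu(x)=0 .
\]
By \eqref{2.3}, the integrand is nonnegative on the infinite set $\supp\mu$, and it has only finitely many zeros. This is a contradiction, so $D>0$ on $[\delta,d]$.
\end{proof}

\begin{lemma}\label{L2.4}
For $n\le j<n'$,
\begin{equation}\label{2.5}
(R_j-R_{j-1})(R_{j+1}-R_j)\ge\frac{\kappa^2}{a_{j+1}^2}\,R_j(1+R_{j-1})(1+R_{j+1}).
\end{equation}
\end{lemma}

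\begin{proof}
Write $a=a_{j+1}$, $\veps=\kappa/a$, and $r=p_{j+1}/p_j$. By \eqref{2.4}, $r$ has a single sign on $I_+\cup I_-$. Reflecting $\mu$ in the origin replaces $r(x)$ by $-r(-x)$ and changes neither $a$ nor the $R_i$. We may therefore assume $r>0$ on $I_+\cup I_-$. Let $r_1,r_2,r_3,r_4$ be the values of $r$ at $-d,-\delta,\delta,d$. By \eqref{CD},
\begin{equation}\label{2.6}
\frac{K_j(z,w)}{p_j(z)p_j(w)}=a\,\frac{r(z)-r(w)}{z-w}.
\end{equation}
By \eqref{2.4} and Lemma~\ref{L2.2}, this is positive on the same side and negative on opposite sides. Hence
\begin{equation}\label{2.7}
0<r_3<r_4<r_1<r_2 .
\end{equation}
From \eqref{2.6} we also obtain
\[
R_j=\frac{d+\delta}{d-\delta}\,\frac{(r_4-r_3)(r_2-r_1)}{(r_2-r_4)(r_1-r_3)}
\]
and the following four relative increments:
\begin{align*}
\alpha&:=1-\frac{A_{j-1}}{A_j}=\frac{d-\delta}{a(r_4-r_3)}, &
\alpha'&:=\frac{A_{j+1}'}{A_j'}-1=\frac{(d-\delta)r_1r_2}{a(r_2-r_1)},\\
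\beta&:=\frac{B_{j-1}'}{B_j'}-1=\frac{d+\delta}{a(r_1-r_3)}, &
\beta'&:=1-\frac{B_{j+1}}{B_j}=\frac{(d+\delta)r_2r_4}{a(r_2-r_4)}.
\end{align*}
Consequently,
\begin{align*}
\alpha\alpha'R_j&=\frac{\veps^2\,r_1r_2}{(r_1-r_3)(r_2-r_4)}, &
\alpha\beta'&=\frac{\veps^2\,r_4r_2}{(r_4-r_3)(r_2-r_4)},\\
\beta\alpha'&=\frac{\veps^2\,r_1r_2}{(r_1-r_3)(r_2-r_1)}, &
\frac{\beta\beta'}{R_j}&=\frac{\veps^2\,r_4r_2}{(r_4-r_3)(r_2-r_1)}.
\end{align*}
By \eqref{2.7}, each of these four quantities exceeds $\veps^2$.

Since $A_{j-1}'<A_j'$ and $B_{j-1}>B_j$, we have $(1+\beta)R_{j-1}\le(1-\alpha)R_j$. Since $A_{j+1}>A_j$ and $B_{j+1}'<B_j'$, we have $(1-\beta')R_{j+1}\ge(1+\alpha')R_j$. That is,
\[
R_j-R_{j-1}\ge\alpha R_j+\beta R_{j-1},\qquad R_{j+1}-R_j\ge\alpha'R_j+\beta'R_{j+1}.
\]
The product of the right sides is at least
\[
\veps^2R_j\bigl(1+R_{j+1}+R_{j-1}+R_{j-1}R_{j+1}\bigr),
\]
which proves \eqref{2.5}.
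\end{proof}

\begin{proposition}\label{P2.5}
Under \eqref{H} and \eqref{run}, there are numbers
\[
-\delta/d\le y_0<y_1<\dots<y_\ell<\delta/d
\]
such that, with $\veps_j=\kappa/a_{n+j}$,
\begin{equation}\label{key}
(y_j-y_{j-1})(y_{j+1}-y_j)\ge\veps_j^2\,(1-y_j^2),\qquad 1\le j\le\ell-1 .
\end{equation}
\end{proposition}

\begin{proof}
The increasing function $Y(R)=(R-1)/(R+1)$ maps $\rho$ to $-\delta/d$ and $\rho^{-1}$ to $\delta/d$. It satisfies
\begin{equation}\label{2.9}
Y(R)-Y(S)=\frac{2(R-S)}{(1+R)(1+S)},\qquad 1-Y(R)^2=\frac{4R}{(1+R)^2}.
\end{equation}
Put $y_j=Y(R_{n-1+j})$ and apply Lemmas~\ref{L2.3} and~\ref{L2.4}.
\end{proof}

\section{The Length of a Run}\label{s3}

It remains to see how far a solution of \eqref{key} has to travel. For $-1<y<1$, let
\[
T(y)=\sqrt{\frac{1+y}{1-y}}=\tan\Bigl(\frac\pi4+\frac12\arcsin y\Bigr),
\]
so that $y=Y(T(y)^2)$.

\begin{lemma}\label{L3.1}
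If $-1<u\le y\le v<1$, then
\[
\frac{(y-u)(v-y)}{1-y^2}\le\sin^2\Bigl(\frac{\arcsin v-\arcsin u}2\Bigr),
\]
with equality if $T(y)^2=T(u)T(v)$.
\end{lemma}

\begin{proof}
Let $s=T(u)$, $t=T(v)$, and $R=T(y)^2$. By \eqref{2.9}, the left side is
\[
\frac{(R-s^2)(t^2-R)}{R(1+s^2)(1+t^2)}=\frac{(t-s)^2-(R-st)^2/R}{(1+s^2)(1+t^2)} .
\]
The right side is $\sin^2(\arctan t-\arctan s)=(t-s)^2/[(1+s^2)(1+t^2)]$.
\end{proof}

\begin{lemma}\label{L3.2}
Let $-1<y_0<\dots<y_\ell<1$ satisfy \eqref{key} with some $\veps_j>0$. Then for all $g_1,\dots,g_\ell\in[0,1]$,
\begin{equation}\label{3.1}
\sum_{j=1}^{\ell-1}\arcsin\Bigl(\veps_j\sqrt{(1-g_j)g_{j+1}}\Bigr)\le\frac{\arcsin y_\ell-\arcsin y_0}2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z_j=y_{j-1}+g_j(y_j-y_{j-1})$. By \eqref{key} and Lemma~\ref{L3.1},
\begin{equation}\label{3.2}
\begin{split}
\veps_j^2(1-g_j)g_{j+1}&\le\frac{(y_j-z_j)(z_{j+1}-y_j)}{1-y_j^2}\\
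&\le\sin^2\Bigl(\frac{\arcsin z_{j+1}-\arcsin z_j}2\Bigr).
\end{split}
\end{equation}
Take square roots, apply $\arcsin$, and sum over $j$, using $y_0\le z_1$ and $z_\ell\le y_\ell$.
\end{proof}

{\it Remark.} The numbers $(1-g_j)g_{j+1}$ form a chain sequence in the sense of Wall. Such sequences are a classical tool for locating the extreme zeros of orthogonal polynomials \cite{Chi}.

\begin{proposition}\label{P3.3}
Let $\ell\ge2$ and $0<q<\pi/(2\ell)$, and put
\begin{alignat*}{3}
\veps&=\sin2q, &\qquad \lambda&=\sin\ell q &\qquad&(\ell\text{ even}),\\
\veps&=2\sin q, &\qquad \lambda&=(1-\cos^2\ell q/\cos^2q)^{1/2} &\qquad&(\ell\text{ odd}).
\end{alignat*}
Call $-1<y_0<\dots<y_\ell<1$ admissible if \eqref{key} holds with all $\veps_j=\veps$.
\begin{enumerate}
\item[(i)] Every admissible sequence has $\arcsin y_\ell-\arcsin y_0\ge2\arcsin\lambda$.
\item[(ii)] Some admissible sequence has $y_0=-\lambda$ and $y_\ell=\lambda$.
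\end{enumerate}
\end{proposition}

\begin{proof}
Write $\omega_j=(2j-\ell)q$ and $\sigma_j=(-1)^j$.

\emph{Even $\ell$.} In \eqref{3.1}, take $g_j=0$ for odd $j$ and $g_j=1$ for even $j$. The left side has $\ell/2$ nonzero terms, each equal to $2q$. This proves (i). For (ii), let $y_j=\sin\omega_j$ for even $j$ and $y_j=\sin\omega_j/\cos2q$ for odd $j$. For even $j$,
\[
y_{j\pm1}-y_j=\pm\tan2q\,\cos\omega_j ,
\]
so the sequence increases from $-\lambda$ to $\lambda$. For even $j$, the left side of \eqref{key} is $\tan^22q\,(1-y_j^2)\ge\veps^2(1-y_j^2)$. For odd $j$, it is
\[
\tan^22q\,\cos\omega_{j-1}\cos\omega_{j+1}=\tan^22q\,(\cos^22q-\sin^2\omega_j)=\veps^2(1-y_j^2).
\]

\emph{Odd $\ell$.} Define $\tau\in(0,\pi/2)$ by $\sin\tau=\sin q/\sin\ell q$. Then
\begin{equation}\label{3.3}
q<\tau<\frac\pi2-(\ell-1)q,
\end{equation}
where the second inequality holds because $\sin q<\sin\ell q\,\cos((\ell-1)q)$. For $0\le j\le\ell+1$, let $\psi_j=\frac\pi4+(j-\frac{\ell+1}2)q$ and
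\[
s_j=\sin(\psi_j+\sigma_j\tau/2),\qquad c_j=\cos(\psi_j-\sigma_j\tau/2)=s_{\ell+1-j}.
\]
By \eqref{3.3}, the angles $\psi_j+\sigma_j\tau/2$ lie in $(0,\pi)$, so all $s_j$ and $c_j$ are positive. The addition formulas give $s_{j+1}-s_{j-1}=\veps c_j$ for $1\le j\le\ell$ and, for $0\le j\le\ell$,
\begin{align}
s_js_{j+1}+c_jc_{j+1}&=\cos q\cos\tau=:\gamma,\label{3.4}\\
s_js_{j+1}-c_jc_{j+1}&=\sin\omega_j+\sigma_j\sin q\sin\tau,\label{3.5}\\
s_{j+1}c_j-s_jc_{j+1}&=\sin\tau\,(\sin\ell q+\sigma_j\sin\omega_j).\label{3.6}
\end{align}
Put $y_j=(s_js_{j+1}-c_jc_{j+1})/\gamma$. By \eqref{3.5},
\[
-y_0=y_\ell=\frac{\sin\ell q\,\cos\tau}{\cos q}=\lambda .
\]
By \eqref{3.4},
\[
1+y_j=\frac{2s_js_{j+1}}\gamma,\qquad 1-y_j=\frac{2c_jc_{j+1}}\gamma,\qquad y_j-y_{j-1}=\frac{2\veps s_jc_j}\gamma .
\]
So the sequence is increasing and satisfies \eqref{key} with equality. This proves (ii).

For (i), let $t_j=s_j/c_j$, so that $T(y_j)^2=t_jt_{j+1}$. The right side of \eqref{3.6} is nonnegative and vanishes for $j=0$ and $j=\ell$. Hence
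\[
t_0=t_1\le t_2\le\dots\le t_\ell=t_{\ell+1}.
\]
The points $z_j=T^{-1}(t_j)$, $1\le j\le\ell$, therefore satisfy $y_{j-1}\le z_j\le y_j$, with $z_1=y_0$ and $z_\ell=y_\ell$. Define $g_j\in[0,1]$ by $z_j=y_{j-1}+g_j(y_j-y_{j-1})$. Both inequalities in \eqref{3.2} are now equalities, so for these $g_j$ the left side of \eqref{3.1} equals $\arcsin\lambda$. Applying Lemma~\ref{L3.2} with the same $g_j$ to an arbitrary admissible sequence gives (i).
\end{proof}

If $q$ solves \eqref{1.3} and $\delta=\delta_\ell(d,a)$, then for either parity of $\ell$,
\begin{equation}\label{3.7}
\delta/d=\lambda,\qquad \sqrt{d^2-\delta^2}\,/a=\veps .
\end{equation}

\begin{proof}[Proof of the bound in Theorem 1]
Suppose that \eqref{run} holds with $\delta=\delta_\ell(d,a)$. By \eqref{3.7} and the assumption $a_{n+j}\le a$, Proposition~\ref{P2.5} yields an admissible sequence with $-\lambda\le y_0$ and $y_\ell<\lambda$. This contradicts Proposition~\ref{P3.3}(i).
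\end{proof}

\begin{proof}[Proof of the bound in Theorem 2]
Apply Lemma~\ref{L3.2}, with all $g_j=\frac12$, to the sequence in Proposition~\ref{P2.5}. Since $x\le\arcsin x$ on $[0,1]$, we get $\sum_{j=1}^{\ell-1}\kappa/(2a_{n+j})<\arcsin(\delta/d)$, which is \eqref{1.5}.
\end{proof}

\section{Determinate Measures}\label{s4}

We need two more standard facts about a determinate measure \cite{Sim}. First, $J$ is essentially self-adjoint with spectral measure $\mu$, so any real $x$ with $\sum_jp_j(x)^2<\infty$ is a mass point of $\mu$. Second, the $n$th diagonal Pad\'e approximant is $F_n(z)=\int(x-z)^{-1}d\mu_n(x)$, where $\mu_n$ is the Gauss quadrature measure, a probability measure on the zeros of $p_n$, and $F_n(z)\to\int(x-z)^{-1}d\mu(x)$ for $z\in\bbC\setminus\bbR$.

The next lemma does not assume determinacy.

\begin{lemma}\label{L4.1}
Assume \eqref{H} and let $0<\delta<d$. If $N_j(0,\delta)>k$ for all $j\ge n$, then $\delta\notin\supp\mu$ and $\sum_jp_j(\delta)^2<\infty$.
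\end{lemma}

\begin{proof}
The results of Section~\ref{s2} hold for every $n'>n$, and \eqref{2.3} gives the first claim. Let $c=(\delta+d)/2$. By \eqref{2.3}, hypothesis \eqref{H} holds with $c$ in place of $d$ and the same $k$. Lemma~\ref{L2.3} for the pair $\delta,c$ gives, for $j\ge n$,
\[
K_j(c,\delta)\le\Bigl(\frac{c+\delta}{c-\delta}\Bigr)^2\,\frac{|K_j(c,-\delta)|\,|K_j(-c,\delta)|}{K_j(-c,-\delta)} .
\]
By Lemma~\ref{L2.2}, the right side decreases with $j$. Thus $K_j(c,\delta)$ is bounded.

The polynomial $K_j(\,\cdot\,,\delta)$ has only real zeros by Lemma~\ref{L2.1}, and it is positive on $[\delta,d]$. Its logarithm is therefore concave on that interval, and
\[
K_j(\delta,\delta)\le\frac{K_j(c,\delta)^2}{K_j(d,\delta)}\le\frac{K_j(c,\delta)^2}{K_n(d,\delta)} .
\]
Hence $K_j(\delta,\delta)$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem 3]
If (i) failed, Lemma~\ref{L4.1} would make $\delta$ a mass point of $\mu$ outside $\supp\mu$, which is absurd.

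For (ii), exhaust $I$ by an increasing sequence of bounded open intervals $I_i$ whose endpoints lie in $I\setminus\supp\mu$. Each $I_i$ contains a finite number $k_i$ of points of $\supp\mu$, and a slightly longer concentric interval contains no further ones. By (i), there are infinitely many $n$ for which $p_n$ has at most $k_i$ zeros in $I_i$. By fact (3), for all large $n$ it has $k_i$ distinct zeros in $I_i$ within $1/i$ of $\supp\mu$. So we can choose $n_i>n_{i-1}$ such that all zeros of $p_{n_i}$ in $I_i$ are within $1/i$ of $\supp\mu$. This proves the statement about zeros.

Since $|F_n(z)|\le1/\dist(z,\supp\mu_n)$, the functions $F_{n_i}$ are, for large $i$, analytic and uniformly bounded near any given compact subset of the connected open set $(\bbC\setminus\bbR)\cup(I\setminus\supp\mu)$. Vitali's theorem completes the proof.
\end{proof}

\section{Examples of Persistent Zeros}\label{s5}

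We now reverse Proposition~\ref{P2.5}. In the extremal configuration, the extra zero jumps back and forth between $\delta$ and $-\delta$.

\begin{lemma}\label{L5.1}
Let $0<\delta<d$, $\ell\ge2$, and $-\delta/d=y_0<\dots<y_\ell=\delta/d$. There is an $(\ell+1)\times(\ell+1)$ Jacobi matrix $L$ with no eigenvalue in $(-d,d)$ whose corner $L_j$ has the eigenvalue $(-1)^{j+1}\delta$ for $1\le j\le\ell$, and whose off-diagonal entries satisfy
\begin{equation}\label{5.1}
a_{j+1}^2=\frac{(d^2-\delta^2)(1-y_j^2)}{(y_j-y_{j-1})(y_{j+1}-y_j)},\qquad1\le j\le\ell-1 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may take $d=1$. Let $\kappa^2=1-\delta^2$ and $\sigma_j=(-1)^j$. Define $a_2,\dots,a_\ell$ by \eqref{5.1}, and set
\begin{gather*}
a_1^2=\frac{2\delta\kappa^2}{y_1+\delta},\qquad b_1=\delta,\qquad b_2=\frac{\kappa^2}{y_1+\delta}-\delta,\\
b_j=(-1)^{j+1}\delta\quad(3\le j\le\ell).
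\end{gather*}
The entry $b_{\ell+1}$ will be chosen later. Define $p_0,\dots,p_\ell$ by \eqref{1.1}. Then $p_1(\delta)=0$ and $p_2(-\delta)=0$, and \eqref{1.1} gives $p_j((-1)^{j+1}\delta)=0$ for $1\le j\le\ell$ by induction. This is the claim about the corners.

Next, let $h_j=2\delta\,p_j(1)p_j(-1)$ and
\[
e_j=2\delta\,a_{j+1}p_{j+1}(1)p_j(-1),\qquad f_j=2\delta\,a_{j+1}p_{j+1}(-1)p_j(1).
\]
Then $e_jf_j=a_{j+1}^2h_jh_{j+1}$, and by \eqref{1.1},
\begin{equation}\label{5.2}
e_j=(1-b_{j+1})h_j-f_{j-1},\qquad f_j=-(1+b_{j+1})h_j-e_{j-1}.
\end{equation}
We claim that $h_j=y_{j-1}-y_j$ for $1\le j\le\ell$, and that for $1\le j\le\ell-1$,
\begin{equation}\label{5.3}
e_j=-(1-\sigma_j\delta)(y_j+\sigma_j),\qquad f_j=(1+\sigma_j\delta)(y_j-\sigma_j).
\end{equation}
Directly, $h_1=-(y_1+\delta)$, $e_0=2\delta(1-\delta)$, and $f_0=-2\delta(1+\delta)$. Then \eqref{5.2} gives $e_1=(1+\delta)(1-y_1)$ and $f_1=(1-\delta)(1+y_1)$, as required. If the formulas hold for some $j\le\ell-1$, then $e_jf_j=\kappa^2(1-y_j^2)$, so \eqref{5.1} gives $h_{j+1}=y_j-y_{j+1}$. If also $j+1\le\ell-1$, then \eqref{5.2} with $b_{j+2}=\sigma_{j+1}\delta$ gives \eqref{5.3} for $j+1$. This proves the claim.

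Summing the $h_j$, with $h_0=2\delta$, we find
\[
2\delta\,K_j(1,-1)=\delta-y_j .
\]
This is positive for $j<\ell$ and zero for $j=\ell$. Since $h_\ell\ne0$, we have $p_\ell(1)\ne0$. So we can choose $b_{\ell+1}$ such that
\[
P(x)=(x-b_{\ell+1})p_\ell(x)-a_\ell p_{\ell-1}(x),
\]
a nonzero multiple of $\det(x-L)$, vanishes at $1$. Formula \eqref{CD} depends only on the recursion, and it gives $0=2K_\ell(1,-1)=-p_\ell(1)P(-1)$. Thus both $1$ and $-1$ are eigenvalues of $L$.

Finally, for $j\le\ell$, let $M(z)$ be the upper left $j\times(j+1)$ block of $L-z$. The $j\times j$ corner of $L^2-1$ is $M(1)M(-1)^T$. Deleting column $i+1$ from $M(z)$ leaves a block triangular matrix with determinant $(-1)^ia_1\cdots a_j\,p_i(z)$. By the Cauchy--Binet formula, the $j$th leading principal minor of $L^2-1$ is $(a_1\cdots a_j)^2K_j(1,-1)$. Hence the corner of $L^2-1$ of order $\ell-1$ is positive definite, and $L^2-1$ has at least $\ell-1$ positive eigenvalues. Its other two eigenvalues are zero, so $L^2\ge1$.
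\end{proof}

\begin{proof}[Proof of optimality in Theorem 1]
Fix $d,a,k,\ell$, an integer $n\ge k+1$, and $\delta>\delta_\ell(d,a)$. By continuity, there is $d'>d$ with $\delta':=\delta_\ell(d',a)<\delta$. Apply Lemma~\ref{L5.1} to $d'$, $\delta'$, and the sequence of Proposition~\ref{P3.3}(ii), with $q$ determined by $d'$ and $a$. By \eqref{key}, \eqref{3.7}, and \eqref{5.1}, the off-diagonal entries of $L$ with indices $2,\dots,\ell$ are at most $a$.

Let $D$ be the diagonal matrix of order $n-1$ with $k$ entries equal to $0$ and the others equal to $2d$. On $\ell^2$, form the direct sum
\[
J^{(0)}=D\oplus L\oplus2d\,\mathbf 1 .
\]
Let $J^{(\eta)}$ be the Jacobi matrix obtained by replacing each vanishing entry next to the diagonal by $\eta>0$, and let $\mu$ be its spectral measure. Then $\mu$ has infinite compact support, $a_{n+1},\dots,a_{n+\ell-1}\le a$, and $\|J^{(\eta)}-J^{(0)}\|\le2\eta$.

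The kernel of $J^{(0)}$ has dimension $k$, and the nonzero spectrum of $J^{(0)}$ is at a positive distance from $[-d,d]$. The eigenvalues of $J^{(\eta)}$ are simple, so \eqref{H} holds for small $\eta$. For $1\le j\le\ell$, the corner $J^{(0)}_{n-1+j}=D\oplus L_j$ has at least $k+1$ eigenvalues in $[-\delta',\delta']$, counted with multiplicity. If also $2\eta<\delta-\delta'$, it follows that each of $p_n,\dots,p_{n+\ell-1}$ has at least $k+1$ zeros in $(-\delta,\delta)$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem 2]
Let $0<\delta'<\delta$ and let $\ell$ be even. Put $q=\ell^{-1}\arcsin(\delta'/d)$ and $a=\sqrt{d^2-(\delta')^2}/\sin2q$. Then $\delta_\ell(d,a)=\delta'$. The preceding construction gives a measure satisfying \eqref{H} and \eqref{run} for which the left side of \eqref{1.5} is at least
\[
\frac{\ell-1}a=\frac{(\ell-1)\sin2q}{\sqrt{d^2-(\delta')^2}} .
\]
As $\ell\to\infty$ and then $\delta'\uparrow\delta$, this tends to the right side of \eqref{1.5}.
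\end{proof}

We close with two examples concerning the hypotheses of Theorem~3.

\smallskip
\noindent{\bf Example} (determinacy cannot be dropped). Consider an indeterminate moment problem with a solution on $[0,\infty)$, such as that of the log-normal distribution. By interlacing, the smallest zero of $p_n$ decreases to a limit $x_0\ge0$. The von Neumann solutions of the problem have pairwise disjoint supports \cite{Sim}, so one of them, $\mu$, has $x_0\notin\supp\mu$. For this measure, \eqref{H} holds with $k=0$ and some $d$. Yet for every $\delta>0$, we have $N_n(x_0,\delta)\ge1$ for all large $n$.

\smallskip
\noindent{\bf Example} (two gaps cannot be cleared at once). Let $a_j=1$, and let $b_j$ have period three with $b_1,b_2,b_3$ distinct. By Floquet theory \cite[Chapter~7]{Te}, $\supp\mu$ consists of three bands and at most one point in each of the two gaps between them. Given $n\ge2$, let $s$ be the root with $|s|<1$ of
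\[
s^2+(b_n-b_{n-1})s-1=0,
\]
and let $E=b_n+s$. Both numbers depend only on $n$ modulo $3$. The sequence defined by
\[
u_{n-3i}=(-s)^i,\qquad u_{n-3i-1}=s(-s)^i,\qquad u_{n-3i-2}=0\qquad(i\in\bbZ)
\]
solves $u_{m-1}+b_mu_m+u_{m+1}=Eu_m$, and $u_n=1$, $u_{n+1}=0$. Using $(u_1,\dots,u_n)$ as a trial vector for $J_n$, we see that $p_n$ has a zero within $|u_0|=O(|s|^{n/3})$ of $E$.

The Floquet multiplier of $u$ is $-1/s$, so $E$ lies outside the bands. Suppose that $E$ were an eigenvalue of $J$. Its eigenvector $v$ would be the decaying Floquet solution, with $v_0=0$. Then $v_3=0$, that is, $(E-b_1)(E-b_2)=1$. We also have $(E-b_{n-1})(E-b_n)=1$. Since $b_1,b_2,b_3$ are distinct, this forces $n\equiv2\pmod3$. But then $u_0=0$, so $v$ is a multiple of the growing solution $u$, a contradiction.

Thus, along each residue class modulo $3$, zeros of $p_n$ converge to a point outside $\supp\mu$, necessarily in one of the two gaps. Theorem~3(ii) applies to each gap separately, but no sequence $n_i$ serves for both.

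\begin{thebibliography}{99}

\bibitem{Amb} A. Ambroladze, \emph{On exceptional sets of asymptotic relations for general orthogonal polynomials}, J. Approx. Theory \textbf{82} (1995), 257--273.

\bibitem{Be1} B. Beckermann, \emph{On the convergence of bounded J-fractions on the resolvent set of the corresponding second order difference operator}, J. Approx. Theory \textbf{99} (1999), 369--408.

\bibitem{Be2} B. Beckermann, \emph{Complex Jacobi matrices}, J. Comput. Appl. Math. \textbf{127} (2001), 17--65.

\bibitem{Bu} V. I. Buslaev, \emph{On the Baker--Gammel--Wills conjecture in the theory of Pad\'e approximants}, Sb. Math. \textbf{193} (2002), 811--823.

\bibitem{Chi} T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and Breach, New York, 1978.

\bibitem{DS} S. A. Denisov and B. Simon, \emph{Zeros of orthogonal polynomials on the real line}, J. Approx. Theory \textbf{121} (2003), 357--364; arXiv:math/0209329.

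\bibitem{DD} M. Derevyagin and V. Derkach, \emph{Convergence of diagonal Pad\'e approximants for a class of definitizable functions}, arXiv:0809.2391.

\bibitem{Fr} G. Freud, \emph{Orthogonal Polynomials}, Pergamon Press, Oxford, 1971.

\bibitem{GDK} A. Greenbaum, V. L. Druskin, and L. A. Knizhnerman, \emph{On solving indefinite symmetric linear systems by means of the Lanczos method}, Comput. Math. Math. Phys. \textbf{39} (1999), 350--356.

\bibitem{Lu} D. S. Lubinsky, \emph{Rogers--Ramanujan and the Baker--Gammel--Wills (Pad\'e) conjecture}, Ann. of Math. \textbf{157} (2003), 847--889.

\bibitem{Pe} F. Peherstorfer, \emph{Zeros of polynomials orthogonal on several intervals}, Int. Math. Res. Not. (2003), no.~7, 361--385.

\bibitem{PV} E. N. Petropoulou and L. Vel\'azquez, \emph{Self-adjointness of unbounded tridiagonal operators and spectra of their finite truncations}, arXiv:1402.1334.

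\bibitem{Sim} B. Simon, \emph{The classical moment problem as a self-adjoint finite difference operator}, Adv. Math. \textbf{137} (1998), 82--203.

\bibitem{Te} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{Wo} M. L. Wong, \emph{First and second kind paraorthogonal polynomials and their zeros}, arXiv:math/0703242.

\end{thebibliography}

\end{document}
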